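# Polynomial and near-linear size formulations for piecewise relaxations of supermodular expressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Tawarmalani gave ideal mixed-integer formulations for the piecewise concave envelope of a supermodular function of $d$ variables with $n$ intervals per axis. They use $O(dn)$ continuous variables but $(dn)!/(n!)^d$ inequalities. Earlier ideal formulations use $(n+1)^d$ variables. We remove both exponential costs for functions built from nonnegative nondecreasing convex univariate functions by sums, products, hinges and inverses of M-matrices.

For $f_1\cdots f_d$ on a nonnegative box we obtain ideal formulations of total size $O(d^2n^2)$ on arbitrary grids and $O(d^2\log^2 n)$ on uniform grids. For $L$-bit breakpoints we represent the He–Tawarmalani relaxation exactly in size $O(d^2nL\log n)$. This gives a near-linear convex hull formulation of the piecewise McCormick relaxation on non-uniform grids.

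## 1. Introduction

### 1.1 The problem

Fix breakpoints $a_{i0}<\dots<a_{in}$ for $i\in[d]=\{1,\dots,d\}$. They divide the box $\prod_i[a_{i0},a_{in}]$ into $n^d$ cells $H$. For a function $\phi$ on the box, we want to model
$$
D(\phi)=\bigcup_H \operatorname{conv}\{(f,\mu): f\in H,\ \mu\le\phi(f)\}.
$$

A *formulation* is a linear system in variables $(f,\mu,y,\delta)$, implying $0\le\delta\le1$, whose solutions with binary $\delta$ project onto $D(\phi)$. Its *size* is the total number of variables, constraints and nonzero coefficients. Let $R$ be its continuous relaxation.

- The formulation is *ideal* if $R$ has a vertex and $\delta$ is binary at every vertex.
- It is *hull-exact* if the projection of $R$ to $(f,\mu,\delta)$ is the convex hull of the projected solutions with binary $\delta$.

Ideal formulations are hull-exact, and a hull-exact formulation becomes ideal when $y$ is projected out. Under either property, the relaxation has no gap for any linear objective in $(f,\mu,\delta)$. In $O$-terms, read $\log n$ as $\log 2n$.

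### 1.2 Previous results

For multilinear terms, Huchette and Vielma [10] give ideal formulations with logarithmically many binary variables and $(n+1)^d$ continuous variables. See also [13].

He and Tawarmalani ([8, Theorem 3.1 and Corollary 3.1] and [9]) treat supermodular $\phi$ whose concave envelope over the associated product of simplices is determined by its vertices. Their ideal formulation has $d(n+1)$ auxiliary continuous variables and $d\lceil\log_2n\rceil$ binary variables. It has one inequality for each of the $(dn)!/(n!)^d$ monotone lattice paths. These inequalities can be separated efficiently.

To my knowledge these remain the best bounds for ideal or hull-exact formulations on general grids. Even for $f_1\cdots f_d$, neither is polynomial in $d$ and $n$. For $f_1f_2$, neither is subquadratic in $n$. For a bilinear term on a uniform grid, binary expansion gives formulations of logarithmic size [3].

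Related extended formulations are known for special polymatroids.

- Alaei, Fu, Haghpanah, Hartline and Malekian [1] give a quadratic-size lift of Border's auction polytope. By duality it yields a quadratic-size lift of the envelope of one product of nonnegative functions of distinct variables. I do not claim that envelope bound as new. The product rule below generalizes the dual of their token-passing construction.
- Bertsimas, Paschalidis and Tsitsiklis [4] give a quadratic-size lift for a fractional set function arising in queueing.
- Grabisch and Tiwary [7] give lifts of size $O(N^k)$ for the cores of certain supermodular games of degree $k$ on $N$ players.

### 1.3 New results

A *leaf* is a nonnegative, nondecreasing, convex function of one coordinate $f_i$. Nonnegative constants are leaves. *Monotone expressions* are built from leaves by four operations:

1. $g+h$;
2. $gh$;
3. $(g-b)_+=\max(g-b,0)$, for a constant $b\ge0$;
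4. a component of $(I-A)^{-1}c$, where the entries of the square matrix $A$ and the vector $c$ are monotone expressions or zero, and $A$ has spectral radius less than $1$ at the top corner of the box.

The *length* $s$ is the number of nodes in the expression tree. A node of type 4 counts as the order of $A$, and its children are the nonzero entries.

Examples on nonnegative boxes include polynomials with nonnegative coefficients, products of linear forms with nonnegative coefficients, and $1/(1-c^\top f)$ when $c\ge0$ and $c^\top f<1$.

Every monotone expression is nonnegative, nondecreasing and convex in each coordinate. This follows by induction, using $(I-A)^{-1}=\sum_m A^m$. By the standard closure rules it is also supermodular, so the results of [8] apply to it.

**Theorem 1.** *Let $\phi$ be a monotone expression of length $s$. Then $D(\phi)$ has an explicit hull-exact formulation with $d\lceil\log_2n\rceil$ binary variables and the following size.*

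**(a)** *$O(sdn^2)$, for arbitrary real breakpoints.*

**(b)** *$O(sdnL\log n)$, if $L\ge1$ is an integer, $n\le2^L$, and the increments of each leaf between consecutive breakpoints are proportional to nonnegative integers with sum less than $2^L$. This holds for affine leaves and integer breakpoints in $[0,2^L)$.*

**(c)** *$O(sd\log^2n)$, if the leaves are affine and each axis is divided into equal intervals.*

*In (a) and (b), the relaxation projects exactly onto that of the logarithmic He–Tawarmalani formulation.*

**(d)** *If $\phi$ is given as a sum of products of leaves, the bounds in (a) and (c) are attained by ideal formulations.*

For $f_1\cdots f_d$ on a nonnegative box, the comparison is as follows.

| Formulation | Grid | Size | Strength |
|---|---|---|---|
| [10] | arbitrary | at least $(n+1)^d$ | ideal |
| [8, 9] | arbitrary | at least $(dn)!/(n!)^d$ | ideal |
| Theorem 1(a), (d) | arbitrary | $O(d^2n^2)$ | ideal |
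| Theorem 1(b) | $L$-bit | $O(d^2nL\log n)$ | hull-exact |
| Theorem 1(c), (d) | uniform | $O(d^2\log^2n)$ | ideal |

Parts (a) and (b) keep the $dn$ incremental variables through which [8, Theorem 3.2] uses underestimators of inner functions. They can therefore be substituted there without weakening the relaxation. Among formulations that keep these variables, (b) is optimal for fixed $s$ up to a factor $O(L\log n)$.

**Corollary 2.** *Let $d=2$ and let the breakpoints be integers with $a_{in}-a_{i0}<2^L$. The piecewise McCormick set*
$$
\bigcup_H\operatorname{conv}\{(f,f_1f_2):f\in H\}
$$
*has a hull-exact formulation of size $O(nL\log n)$ with $2\lceil\log_2n\rceil$ binary variables.*

Section 7 shows that no polynomial bound in $d$ and $n$ holds for all the functions in [8]. It also shows that Theorem 1 has no analogue for epigraphs. Integrality at all vertices of the lifted polyhedron is claimed only in part (d).

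The proof uses two constructions. The first represents a function by a map on a cone, so that multiplication of functions becomes composition of maps. The second evaluates the map of a leaf by repeatedly merging and averaging sorted lists.

## 2. Functions as maps on a cone

Let $G=\{0,\dots,n\}^d$ and $E=\{0\}\cup([d]\times[n])$. Define
$$
C=\{U\in\mathbb R^E: U_0\ge U_{i1}\ge\dots\ge U_{in}\ge0\text{ for all }i\}.
$$
For $k\in G$, let $\chi(k)\in C$ have entries $\chi(k)_0=1$ and $\chi(k)_{ij}=1[j\le k_i]$. The top element $\top=(n,\dots,n)$ has $\chi(\top)=\mathbf 1$. Vector inequalities are componentwise.

For $U\in C$ and $\tau\ge0$, put $k_i(U,\tau)=|\{j:U_{ij}>\tau\}|$. For $g:G\to\mathbb R$, define
$$
(T_gU)_e=\int_0^{U_e}g(k(U,\tau))\,d\tau\qquad(e\in E). \tag{1}
$$
Coordinate $0$ is the Lovász extension [12] of $g$. Keeping the other coordinates allows us to compose these maps.

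We have $U=\int_0^{U_0}\chi(k(U,\tau))\,d\tau$. Hence every $U\in C$ has a *chain representation*
$$
U=\sum_p c_p\chi(k^p),\qquad c_p\ge0,\quad k^1\ge k^2\ge\cdots.
$$
In any chain representation, $k(U,\tau)=k^p$ whenever $c_1+\dots+c_{p-1}\le\tau<c_1+\dots+c_p$. Therefore
$$
T_gU=\sum_p c_p\,g(k^p)\,\chi(k^p). \tag{2}
$$

**Lemma 3.**

1. *$T_gU$ is linear and nondecreasing in $g$, and $T_1U=U$.*
2. *If $g\ge0$, then $T_gC\subseteq C$ and $T_hT_g=T_{gh}$ for every $h$.*
3. *If $g$ is nonnegative and nondecreasing, then $U\le U'$ in $C$ implies $T_gU\le T_gU'$.*
4. *For $m\ge0$, $T_g(U+m\mathbf1)=T_gU+m\,g(\top)\mathbf1$.*

*Proof.* Statements 1 and 3 follow from (1). If $g\ge0$, then (2) is a chain representation of $T_gU$, and applying (2) again gives statement 2. For statement 4, put $\top$ at the start of the chain. ∎

For nonnegative nondecreasing $g$, let
$$
K(g)=\{(U,V)\in C\times C:V\le T_gU\}.
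$$
Let $\Delta=\{z:(1,z)\in C\}$. This is a product of simplices, with vertices $z(k)$ given by $(1,z(k))=\chi(k)$. Put
$$
P(g)=\operatorname{conv}\{(z(k),\mu):k\in G,\ \mu\le g(k)\}.
$$

**Lemma 4.** *If $K(g)$ is convex, then*
$$
P(g)=\{(z,\mu):((1,z),V)\in K(g)\text{ and }\mu\le V_0\text{ for some }V\}.
$$

*Proof.* The right side is convex and consists of the pairs with $z\in\Delta$ and $\mu\le(T_g(1,z))_0$. By (2), it contains the generators of $P(g)$.

Conversely, the coefficients in a chain representation of $(1,z)$ sum to $1$. So (2) writes $(z,(T_g(1,z))_0)$ as a convex combination of the points $(z(k^p),g(k^p))$. ∎

## 3. Linear descriptions of $K(g)$

Identify an expression with its restriction to the grid, $k\mapsto g(a_{1k_1},\dots,a_{dk_d})$.

### Leaves

A leaf $\gamma(f_i)$ has the form
$$
g(k)=\sum_{e'\in E}\alpha_{e'}\chi(k)_{e'},\qquad\alpha\ge0. \tag{3}
$$
Here $\alpha_0=\gamma(a_{i0})$, $\alpha_{ij}=\gamma(a_{ij})-\gamma(a_{i,j-1})$, and the other coefficients vanish.

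For any function of the form (3), equation (1) gives
$$
(T_gU)_e=\sum_{e'}\alpha_{e'}\min(U_{e'},U_e). \tag{4}
$$
Thus $K(g)$ is the projection of
$$
U,V\in C,\qquad M_{e'e}\le U_{e'},\qquad M_{e'e}\le U_e,\qquad V_e\le\sum_{e'}\alpha_{e'}M_{e'e}, \tag{5}
$$
where $e\in E$ and $e'\in\operatorname{supp}\alpha$. This system has size $O(|E|(1+|\operatorname{supp}\alpha|))$, which is $O(dn^2)$ for a leaf.

### Operations

**Lemma 5.** *Let $U,V\in C$. For each operation below, $(U,V)$ belongs to $K$ of the resulting function if and only if the stated system has a solution.*

1. *For $g+h$: $\ (U,X)\in K(g)$, $\ (U,Y)\in K(h)$, $\ V\le X+Y$.*
2. *For $gh$: $\ (U,W)\in K(g)$, $\ (W,V)\in K(h)$.*
3. *For $(g-b)_+$: $\ W\le U$, $\ (W,Y)\in K(g)$, $\ V\le Y-bW$.*
4. *For component $p_0$ of $(I-A)^{-1}c$: $\ V\le W^{p_0}$ and, for all $p,q$,*
$$
W^p\in C,\quad (U,X^p)\in K(c_p),\quad (W^q,Y^{pq})\in K(A_{pq}),\quad W^p\le X^p+\sum_qY^{pq}.
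$$
*Terms belonging to zero entries are omitted.*

*Proof.* We use Lemma 3 throughout.

1. This follows from $T_{g+h}=T_g+T_h$.

2. Every solution satisfies $V\le T_hW\le T_hT_gU=T_{gh}U$. Conversely, take $W=T_gU$.

3. Every solution satisfies
$$
V\le T_{g-b}W\le T_{(g-b)_+}W\le T_{(g-b)_+}U.
$$
Conversely, take $W=T_{1[g>b]}U\le U$ and $Y=T_gW$. Then $Y-bW=T_{(g-b)_+}U$.

4. Let $y=(I-A)^{-1}c\ge0$ and $\bar W^p=T_{y_p}U$. Since $y=c+Ay$,
$$
\bar W^p=T_{c_p}U+\sum_qT_{A_{pq}}\bar W^q.
$$
Hence the system is solvable whenever $V\le\bar W^{p_0}$.

   Now take any solution. Let $m_p\ge0$ be least with $W^p\le\bar W^p+m_p\mathbf1$. Then
$$
W^p\le T_{c_p}U+\sum_qT_{A_{pq}}(\bar W^q+m_q\mathbf1)=\bar W^p+(A(\top)m)_p\mathbf1.
$$
Thus $0\le m\le A(\top)m$. Iterating gives $m\le A(\top)^jm\to0$. So $m=0$ and $V\le\bar W^{p_0}$. ∎

Each rule uses the description of each child exactly once. By induction on the expression tree, $K(\phi)$ is the projection of a linear system of size
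$$
O(s|E|)+\text{(total size of the leaf descriptions)}. \tag{6}
$$
In particular $K(\phi)$ is convex. By Lemma 4, the bound (6) also holds for $P(\phi)$.

## 4. Proof of Theorem 1(a) and (c)

We use the following observation. Let $F$ be affine on $\Delta$, and let $g(k)=\phi(F(z(k)))$. Suppose $F$ maps the vertices of a face $\Phi$ of $\Delta$ onto the corners of a cell $H$. Then
$$
\{(F(z),\mu):(z,\mu)\in P(g),\ z\in\Phi\}
=\operatorname{conv}\{(f,\mu):f\in H,\ \mu\le\phi(f)\}. \tag{7}
$$
Indeed, a convex combination lying in $\Phi$ uses only vertices of $\Phi$. So the left side is the convex hull of the hypograph over the corners of $H$. Jensen's inequality, applied one coordinate at a time, shows that this hull contains the whole hypograph over $H$.

### Arbitrary grids

As in [8], we select cells by the Gray code model of Vielma and Nemhauser [14]. Put $z_{i0}=1$, $z_{i,n+1}=0$, and
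$$
\lambda_{ij}=z_{ij}-z_{i,j+1},\qquad F_i(z)=\sum_{j=0}^n a_{ij}\lambda_{ij}.
$$
Let $r=\lceil\log_2n\rceil$. Choose distinct $\eta^1,\dots,\eta^n\in\{0,1\}^r$ such that consecutive vectors differ in one bit. Set $\eta^0=\eta^1$ and $\eta^{n+1}=\eta^n$. For $i\in[d]$ and $b\in[r]$, define
$$
\ell_{ib}(z)=\sum_{j=0}^n\lambda_{ij}\min(\eta_b^j,\eta_b^{j+1}),\qquad
u_{ib}(z)=\sum_{j=0}^n\lambda_{ij}\max(\eta_b^j,\eta_b^{j+1}).
$$
These affine functions satisfy $\ell\le u$ on $\Delta$ and are binary at its vertices. Our formulation is
$$
(z,\mu)\in P(\phi),\qquad f=F(z),\qquad\ell(z)\le\delta\le u(z), \tag{8}
$$
with $P(\phi)$ described as in Section 3.

*Validity.* For binary $\delta$, the last constraints hold exactly when $\delta_i\in\{\eta^j,\eta^{j+1}\}$ for all $i,j$ with $\lambda_{ij}>0$. Equivalently, for each $i$ there is $c_i\in[n]$ such that $\delta_i=\eta^{c_i}$ and $\lambda_i$ is supported on $\{c_i-1,c_i\}$. By (7), the system formulates $D(\phi)$.

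*Hull-exactness.* Given a solution of (8), write
$$
\delta_{ib}=(1-\theta_{ib})\ell_{ib}(z)+\theta_{ib}u_{ib}(z),\qquad0\le\theta_{ib}\le1. \tag{9}
$$
Express $(z,\mu)$ as a convex combination of points $(z^p,\mu^p)\in P(\phi)$ with each $z^p$ a vertex of $\Delta$. Define $\delta^p$ by (9) at $z^p$, with the same $\theta$. The same convex combination of the $\delta^p$ gives $\delta$. Each $\delta^p$ lies in the box $[\ell(z^p),u(z^p)]$, whose corners are binary. This proves hull-exactness.

The constraints on $f$ and $\delta$ have size $O(dn\log n)$, so (5) and (6) give (a).

Finally, $\phi\circ F$ is convex in each block $z_i$. Hence $P(\phi)$ is the hypograph of its concave envelope over $\Delta$. Thus (8), written in the variables $\lambda$, is the logarithmic relaxation of [8].

### Uniform grids

For $n=1$, use (a). For $n\ge2$, put $\omega_b=2^{b-1}$ for $1\le b<r$ and $\omega_r=n-2^{r-1}$. The subset sums of these numbers are exactly $0,\dots,n-1$. Write
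$$
f_i=a_{i0}+\frac{a_{in}-a_{i0}}n\Bigl(\xi_i+\sum_{b=1}^r\omega_b\delta_{ib}\Bigr),\qquad z=(\xi,\delta)\in[0,1]^{d(r+1)}. \tag{10}
$$

Apply Sections 2 and 3 to the grid $\{0,1\}^{d(r+1)}$, with each subexpression evaluated through (10). Every subexpression is nonnegative and nondecreasing on this grid, and the top vertex maps to the top corner of the box.

Each affine leaf has the form (3) with support of size at most $r+2$. Also $|E|=d(r+1)+1$. So (5) and (6) describe $P(\phi)$ in size $O(sd(r+1)^2)$.

The formulation consists of this description and (10). Fixing a binary $\delta$ selects a face whose vertices map onto the corners of a cell, and every cell occurs. Validity follows from (7). The generators of $P(\phi)$ have binary $\delta$, so the formulation is hull-exact. This proves (c). ∎

## 5. Near-linear descriptions of leaves

System (5) introduces a variable for every pair of entries from two sorted lists. The next theorem avoids this.

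**Theorem 6.** *Let $L\ge1$ be an integer with $n\le2^L$. Let $\alpha_1,\dots,\alpha_n$ be nonnegative integers with sum less than $2^L$. The set of $(x,y,t)$ satisfying*
$$
x_1\ge\dots\ge x_n\ge0,\qquad y_1\ge\dots\ge y_n\ge0,\qquad
t_j\le t_j^*:=\sum_{p=1}^n\alpha_p\min(x_p,y_j)\quad(j\in[n])
$$
*is the projection of a linear system of size $O(nL\log n)$.*

*Proof.* For a finite list $w$, put
$$
\Gamma_w(u)=\sum_p\min(w_p,u),\qquad S_w(k)=\sum_{p>k}w_p.
$$
For $k$ between $0$ and the length of $w$,
$$
\Gamma_w(u)\le ku+S_w(k). \tag{11}
$$
Equality holds if the first $k$ entries are at least $u$ and the others are at most $u$.

**Step 1: relaxed merging.** Batcher's network [2], used twice, merges three sorted lists of total length $4n$ with $O(n\log n)$ comparators. Following Goemans [6], replace a comparator with inputs $p,q$ by a larger output $p'$ and a smaller output $q'$ satisfying
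$$
p'+q'=p+q,\qquad q'\le p,\qquad q'\le q.
$$
Require the final list $v$ to be nonincreasing. For sorted inputs $w,x,y$, the exact merge is feasible.

We have $\min(p,u)+\min(q,u)=\min\{2u,p+u,q+u,p+q\}$, so a relaxed comparator cannot increase this quantity. Thus every solution satisfies $\Gamma_v\le\Gamma_w+\Gamma_x+\Gamma_y$.

Given indices $k,c,j$, evaluate this inequality at $u=v_{k+c+j}$, or at $u=v_1$ if the index is zero. Then (11), which is tight for $v$, gives
$$
S_v(k+c+j)\le S_w(k)+S_x(c)+S_y(j). \tag{12}
$$

**Step 2: the system.** Impose the order constraints on $x$ and $y$. For $b=0,\dots,L-1$, let $x^b$ list, in order, those $x_p$ for which bit $b$ of $\alpha_p$ is $1$. Pad it with zeros to length $n$. Since $y_j\ge0$,
$$
t_j^*=\sum_{b=0}^{L-1}2^b\,\Gamma_{x^b}(y_j). \tag{13}
$$

Start with $w^0=0\in\mathbb R^{2n}$. For each $b$, let $v^b\in\mathbb R^{4n}$ be the output of a relaxed merge of $w^b,x^b,y$, and set
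$$
w_p^{b+1}=\tfrac12(v_{2p-1}^b+v_{2p}^b)\qquad(p\in[2n]).
$$
Every $w^b$ is nonincreasing. Define the linear function
$$
Y_j=jy_j+S_y(j)=(j-1)y_j+S_y(j-1),
$$
which equals $\Gamma_y(y_j)$. Finally impose
$$
t_j\le2^L\bigl(my_j+S_{w^L}(m)\bigr)-(2^L-1)Y_j
\qquad(j\in[n],\ m\in\{j-1,j\}). \tag{14}
$$
If the tail sums are introduced as variables through their recurrences, the system has size $O(nL\log n)$.

**Step 3: every $t\le t^*$ is feasible.** Use exact merges. By concavity of $\min(\cdot,y_j)$,
$$
2\Gamma_{w^{b+1}}(y_j)\ge\Gamma_{v^b}(y_j)=\Gamma_{w^b}(y_j)+\Gamma_{x^b}(y_j)+Y_j.
$$
Multiply by $2^b$ and sum. Using $\Gamma_{w^0}(y_j)=0$ and (13), we obtain
$$
2^L\Gamma_{w^L}(y_j)\ge t_j^*+(2^L-1)Y_j.
$$
By (11), both right sides in (14) are at least $t_j^*$.

**Step 4: every solution has $t\le t^*$.** Fix $j$. Let $c_b$ be the number of entries of $x^b$ strictly greater than $y_j$. Then
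$$
\Gamma_{x^b}(y_j)=c_by_j+S_{x^b}(c_b).
$$
Define integers in $[0,2n]$ by
$$
k_0=0,\qquad k_{b+1}=\lfloor(k_b+c_b+j)/2\rfloor.
$$
Thus $2k_{b+1}=k_b+c_b+j_b$ for some $j_b\in\{j-1,j\}$.

Put $Q_b=k_by_j+S_{w^b}(k_b)$, so that $Q_0=0$. By (12) and the two formulas for $Y_j$,
$$
2Q_{b+1}=2k_{b+1}y_j+S_{v^b}(2k_{b+1})\le Q_b+\Gamma_{x^b}(y_j)+Y_j.
$$
Multiplying by $2^b$ and summing gives
$$
2^LQ_L\le t_j^*+(2^L-1)Y_j. \tag{15}
$$

It remains to locate $k_L$. Since $k_{b+1}-j=\lfloor(k_b-j+c_b)/2\rfloor$, induction gives
$$
k_L-j=\left\lfloor\frac{-j+\sum_b2^bc_b}{2^L}\right\rfloor.
$$
Here $\sum_b2^bc_b=\sum_{p:x_p>y_j}\alpha_p$ lies in $[0,2^L)$, and $1\le j\le2^L$. Hence $k_L\in\{j-1,j\}$. Constraint (14) with $m=k_L$, together with (15), gives $t_j\le t_j^*$. ∎

**Proof of Theorem 1(b).** Consider a leaf in coordinate $i$. In (4), the formula for $e=0$ is linear on $C$, and the term with $e'=0$ is always $\alpha_0U_e$.

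For each $i'\in[d]$, describe the remaining sums by Theorem 6, with $x=(U_{ij})_j$ and $y=(U_{i'j})_j$, scaled by the leaf's proportionality constant. This describes $K$ of the leaf in size $O(dnL\log n)$. Now use (6) and (8). ∎

**Proof of Corollary 2.** Up to affine terms, $f_1f_2$ and $-f_1f_2$ equal
$$
(f_1-a_{10})(f_2-a_{20})\qquad\text{and}\qquad(f_1-a_{10})(a_{2n}-f_2).
$$
The first is a monotone expression. The second becomes one when the second axis is reversed, which acts on $\Delta$ by the affine bijection $\lambda_{2j}\mapsto\lambda_{2,n-j}$.

So both envelopes over $\Delta$ have descriptions of size $O(nL\log n)$. The region between them is the convex hull of the points $(z(k),a_{1k_1}a_{2k_2})$. Use this polytope in place of $P(\phi)$ in (8).

Since $f_1f_2$ is affine in each coordinate, (7) holds with graphs in place of hypographs. The proofs of validity and hull-exactness are unchanged. ∎

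## 6. Proof of Theorem 1(d)

A lift of an integral polyhedron can have vertices over fractional points. We rule these out by showing that solutions of (5) can be cut at any threshold. Write $U\wedge t$ for the componentwise minimum with $t$.

**Lemma 7.** *Let $(U,M,V)$ solve (5), and let $t\ge0$. There is $t'\ge0$ such that $(U,M,V)$ is the sum of two solutions of (5) of the form*
$$
(U\wedge t,\ M^-,\ V\wedge t')\qquad\text{and}\qquad((U-t)_+,\ M^+,\ (V-t')_+).
$$

*Proof.* Let $h(u)=\sum_{e'}\alpha_{e'}\min(U_{e'},u)$ and $t'=h(t)$. Denote the lower parts of $U,V$ by $U^-,V^-$ and the upper parts by $U^+,V^+$. All four lie in $C$.

Fix $e$. Put $B_{e'}=\min(U_{e'},U_e)$ and $B_{e'}^\pm=\min(U_{e'}^\pm,U_e^\pm)$. Then $B=B^-+B^+$. Since $h$ is nondecreasing,
$$
\sum_{e'}\alpha_{e'}B_{e'}^-=\min(h(U_e),t'),\qquad
\sum_{e'}\alpha_{e'}B_{e'}^+=(h(U_e)-t')_+.
$$
Because $V_e\le h(U_e)$, both numbers $\sigma^\pm=\sum_{e'}\alpha_{e'}B_{e'}^\pm-V_e^\pm$ are nonnegative. Moreover,
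$$
\sigma^-+\sigma^+=h(U_e)-V_e\ge\sum_{e'}\alpha_{e'}(B_{e'}-M_{e'e}).
$$

Choose $\rho^\pm\ge0$ with sum $1$ and $\sigma^\pm=\rho^\pm(\sigma^-+\sigma^+)$. Set
$$
M_{e'e}^\pm=B_{e'}^\pm-\rho^\pm(B_{e'}-M_{e'e}).
$$
These two numbers sum to $M_{e'e}$ and satisfy $M_{e'e}^\pm\le B_{e'}^\pm$. Finally,
$$
\sum_{e'}\alpha_{e'}M_{e'e}^\pm\ge\sum_{e'}\alpha_{e'}B_{e'}^\pm-\sigma^\pm=V_e^\pm.\qquad∎
$$

Now let $\phi=\sum_m\prod_{p=1}^{q_m}\gamma_{mp}$, where the $\gamma_{mp}$ are leaves. Set $U^{m,0}=(1,z)$. Link $U^{m,p-1}$ to $U^{m,p}$ by system (5) for $\gamma_{mp}$, and impose
$$
\mu\le\sum_mU_0^{m,q_m}. \tag{16}
$$
By Lemmas 3–5, this describes $P(\phi)$ within the size bound (6). Use it in either formulation of Section 4.

All variables other than $\mu$ are bounded. For $M$, the lower bounds follow from its upper bounds, from $V_e\ge0$, and from $\alpha_{e'}>0$. Also $\mu$ is bounded above. So the nonempty relaxation $R$ contains no line and has a vertex.

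Suppose a point of $R$ has $z_e=t\in(0,1)$. Cut $(1,z)$ at $t$. Apply Lemma 7 along each product, using the output threshold of one factor as the input threshold of the next. Divide the two resulting solutions by $t$ and $1-t$, respectively. Since (5) is homogeneous, we obtain solutions with inputs $(1,z^-)$ and $(1,z^+)$, where $z_e^-=1$ and $z_e^+=0$.

Complete both to points of $R$ as follows. Compute $f$ from $z^\pm$, and keep the original slack in (16). In case (a), define $\delta$ by (9) with the original $\theta$. In case (c), $\delta$ is already part of $z$. The original point is the convex combination of these two distinct points with weights $t$ and $1-t$.

Thus $z$ is binary at every vertex of $R$, which settles case (c). In case (a), each $\delta_{ib}$ appears only in $\ell_{ib}(z)\le\delta_{ib}\le u_{ib}(z)$. At a vertex it equals one of these bounds, and both are binary. This completes the proof of Theorem 1. ∎

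## 7. Two limits

The first result shows that some dependence on the description of $\phi$ is necessary. It uses a transcendence argument as in [5].

**Proposition 8.** *For every grid of nonnegative rational breakpoints, there is a polynomial $\phi$ with positive coefficients such that every formulation of $D(\phi)$ has size at least $(n+1)^d$.*

*Proof.* Take $\phi=\sum_{k\in G}c_k\prod_if_i^{k_i}$, with positive $c_k$ that are algebraically independent over $\mathbb Q$. The values of $\phi$ on the grid are obtained from the $c_k$ by an invertible rational matrix, namely a tensor product of Vandermonde matrices. So they are algebraically independent too.

A grid point $f$ is a corner of every cell containing it. Hence $\phi(f)=\max\{\mu:(f,\mu)\in D(\phi)\}$. After fixing an optimal binary $\delta$, this is the value of a linear program. It therefore lies in the field generated by the coefficients of the formulation, including right-hand sides. That field has transcendence degree at least $(n+1)^d$. ∎

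The second result concerns the other envelope. By Theorem 1 with $n=1$, the concave envelope of $f_1\cdots f_d$ over a nonnegative box has a lift of size $O(d^2)$.

**Proposition 9.** *For infinitely many $d$ there is an integer box $\prod_i[1,\rho_i]$ over which every linear extended formulation of the convex hull of the epigraph of $f_1\cdots f_d$ has size $2^{\Omega(d/\log d)}$.*

*Proof.* Göös, Jain and Watson [11] construct bounded-degree graphs on $m$ nodes whose stable set polytopes have extension complexity $2^{\Omega(m/\log m)}$. For such a graph, write the equation $x_v+\bar x_v=1$ for each node and $x_u+x_v+x_{uv}=1$ for each edge. This is a system $Ax=\mathbf1$ in $d=\Theta(m)$ variables. The convex hull $X$ of its binary solutions projects onto the stable set polytope.

Assign distinct primes $\pi_l$ to the rows. Put $\rho_i=\prod_l\pi_l^{A_{li}}$, $\Pi=\prod_l\pi_l$, and $x_i=(f_i-1)/(\rho_i-1)$. At a corner of the box, strict convexity of the exponential gives
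$$
\prod_if_i=\exp\Bigl(\sum_ix_i\ln\rho_i\Bigr)\ge\Pi\Bigl(1+\sum_ix_i\ln\rho_i-\ln\Pi\Bigr).
$$
Equality holds exactly when $\prod_i\rho_i^{x_i}=\Pi$. By unique factorization, this means $Ax=\mathbf1$.

The monomial is multilinear, so the convex hull of its epigraph is generated by the points above the corners. The displayed affine minorant therefore exposes a face affinely isomorphic to $X$. Taking faces and projections does not increase extension complexity. ∎
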